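# Lifetime and relaxation of localised states in the stochastic discrete Schrödinger equation at strong nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the long-time averaging problem for the discrete nonlinear Schrödinger equation on a finite ring with large nonlinearity $\alpha$ and multiplicative noise of amplitude $\sigma$. On the time scale $\alpha^2/\sigma^2$ the site occupations converge, from any initial state, to an explicit diffusion whose coefficients are singular at resonances. The limit is the same for all bounded noise amplitudes down to any fixed inverse power of $\alpha$. In these units the half-life of a breather converges in law and with all moments, and the limiting mean lies between $1/32$ and $3/32$ for every ring size. We also find the exact asymptotic rate of approach to the infinite temperature state.

## 1. Introduction

The discrete nonlinear Schrödinger equation (DNSE) is a standard model for waveguide arrays, condensates in optical lattices and molecular chains [1]. At strong nonlinearity it supports breathers, which keep almost all of the norm on one site. Their persistence has been traced to an adiabatic invariant [2].

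Noise on the phases destroys these states. For a model with damping, Christiansen et al. [3] found a lifetime inversely proportional to the noise variance. Ebrahimi, Drossel and Just [4] simulated the undamped model. They observed a mean half-life proportional to $\alpha^2/\sigma^2$, an initial heating rate proportional to $\sigma^2/\alpha$, and a final state of infinite temperature. Das et al. [5] derived an inverse-square relaxation rate for a linear defect from a kinetic approximation, and studied the nonlinear chain numerically. The scaling laws for the nonlinear chain rest on simulations and approximate arguments. Rigorous work on norm-conserving noise [6,7] establishes uniqueness of the invariant measure, but not these laws.

The closest theorem is the weak coupling limit of Liverani and Olla [8], in which the energies of anharmonic oscillators converge to an autonomous diffusion; see also [9]. There the noise is fixed while the coupling vanishes. Here, relative to the on-site frequencies, the coupling is $1/\alpha$ and the noise is $\sigma^2/\alpha$. The noise is thus at most comparable with the coupling and does not smooth out the resonances.

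We prove that the occupations $p_n=|c_n|^2$ converge, in the time $s=\sigma^2t/\alpha^2$, to the diffusion with generator
$$
\mathcal G=2\sum_n D_n\,\frac{p_np_{n+1}}{(p_n-p_{n+1})^2}\,D_n,\qquad D_n=\partial_{p_n}-\partial_{p_{n+1}}. \tag{1}
$$
This proves the scaling laws of [4] for large $\alpha$, identifies the limiting law of the lifetime, and gives the relaxation rate. We borrow normal forms with resonance cutoffs from De Roeck and Huveneers [10] and a modified energy from Dolbeault, Mouhot and Schmeiser [11]. Dirichlet forms were used for stochastic averaging in [12].

Section 2 constructs adiabatic invariants. Section 3 contains the limit theorem and its consequences, and section 4 discusses their scope. Three technical lemmas are proved in the appendices.

## 2. The Discrete Nonlinear Schrödinger Equation (DNSE)

### 2.1 Hamiltonian structure

On a ring of fixed size $L\ge3$ we consider
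$$
\dot c_n=i\left(2c_n-c_{n-1}-c_{n+1}-\alpha|c_n|^2c_n\right)
$$
on the sphere $\mathbb S=\{\sum|c_n|^2=1\}$. Write $c_n=\sqrt{p_n}e^{i\theta_n}$, so that $p$ lies in the probability simplex $\Delta$. Put
$$
z_n=\bar c_nc_{n+1},\qquad v_n=e_n-e_{n+1},\qquad \omega_n=v_n\cdot p .
$$
A rotating frame removes the term $2c_n$. The Hamiltonian is then
$$
H=\alpha H_0+K,\qquad H_0=-\tfrac12\sum p_n^2,\qquad K=-2\sum\operatorname{Re}z_n,
$$
with bracket $\{F,G\}=\sum(\partial_{p_n}F\,\partial_{\theta_n}G-\partial_{\theta_n}F\,\partial_{p_n}G)$. We take $\alpha>0$. Complex conjugation turns $\alpha<0$ into a change of sign of $K$, which affects none of the arguments.

Let $\mu$ be the uniform probability measure on $\mathbb S$. Its image on $\Delta$, also written $\mu$, is normalised Lebesgue measure. Unmarked norms are those of $L^2(\mu)$, and $\Pi$ is the average over all phases. The operators $A_0=\{H_0,\cdot\}$ and $A_1=\{K,\cdot\}$ are antisymmetric. For $\varphi=\varphi(p)$,
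$$
A_1\varphi=2\sum\operatorname{Im}z_n\,D_n\varphi,\qquad A_0\operatorname{Re}z_n=-\omega_n\operatorname{Im}z_n,\qquad A_0\operatorname{Im}z_n=\omega_n\operatorname{Re}z_n. \tag{2}
$$

### 2.2 Resonances and adiabatic invariants

Let $V=\{y\in\mathbb R^L:\sum y_n=0\}$. We identify $\Delta$ with a subset of $V$ by orthogonal projection. Fix an integer $J\geq1$ and set $\mathcal K=\{k\in\mathbb Z^L\cap V:0<|k|_1\le2J\}$.

Call $\varphi\in C_c^\infty(V)$ *flat* if there is $\delta>0$ such that $k\cdot\nabla\varphi=0$ on $\{|k\cdot p|\le\delta\}$ for every $k\in\mathcal K$.

**Lemma 1.** *For flat $\varphi$ there is a polynomial $\varphi_\alpha=\varphi+\psi/\alpha+\dots$ in $1/\alpha$, with smooth coefficients, such that*
$$
\{H,\varphi_\alpha\}=O(\alpha^{-J}),\qquad \psi=2\sum_n\frac{D_n\varphi}{\omega_n}\operatorname{Re}z_n .
$$

*Proof.* Let $F_k$ denote the part of $F$ that transforms like $e^{ik\cdot\theta}$ under phase rotations. Put $\epsilon=1/\alpha$. We construct $G=\sum_{j\le J}\epsilon^jG_j$ such that, as formal series,
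$$
e^{\{G,\cdot\}}(H_0+\epsilon K)=H_0+\sum_{j\le J}\epsilon^jZ_j+O(\epsilon^{J+1}).
$$
The coefficient of $\epsilon^j$ on the left is $\{G_j,H_0\}+F_j$. Here $F_j$ is determined by the earlier steps and contains only harmonics $k\in V$ with $|k|_1\le2j$.

Take an even cutoff $\chi$, supported in $[-\delta,\delta]$ and equal to one near zero. Set
$$
G_{j,0}=0,\qquad G_{j,k}=i\,\frac{1-\chi(k\cdot p)}{k\cdot p}F_{j,k}\quad(k\neq0).
$$
Then $Z_{j,k}=\chi(k\cdot p)F_{j,k}$, and flatness gives $\{\varphi,Z_{j,k}\}=i(k\cdot\nabla\varphi)Z_{j,k}=0$. Hence we may take for $\varphi_\alpha$ the series $e^{-\{G,\cdot\}}\varphi$ truncated after order $J$. Its first coefficient is $\{\varphi,G_1\}=\psi$. ∎

## 3. The Stochastic Discrete Nonlinear Schrödinger Equation (SDNSE)

### 3.1 Multiplicative noise and the effective diffusion

As in [4], we add the Stratonovich terms $i\sigma c_n\circ dW_n$, with independent real Brownian motions $W_n$. The generators in the times $t$ and $s=\sigma^2t/\alpha^2$ are
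$$
\mathcal A=\alpha A_0+A_1+\tfrac{\sigma^2}{2}\nabla_\theta^2,\qquad \mathcal L_\alpha=\frac{\alpha^2}{\sigma^2}\mathcal A .
$$
Write $P^\alpha_s=e^{s\mathcal L_\alpha}$. Smooth functions form a core, and $\mu$ is invariant. The map $c\mapsto\bar c$ exchanges $\mathcal A$ with its adjoint and fixes functions of $p$.

Fix any integer $M\geq1$. Throughout, $\alpha\to\infty$ along an arbitrary sequence of parameters with
$$
\alpha^{-M}\le\sigma\le M. \tag{3}
$$
Constants never depend on $\alpha$ or $\sigma$. We take $J=2M+3$.

The coefficient $a_n=p_np_{n+1}/\omega_n^2$ in (1) is not locally integrable, so $\mathcal G$ needs a definition. Put
$$
\Gamma(u)=2\sum_na_n(D_nu)^2,\qquad \mathcal E(u)=\int_\Delta\Gamma(u)\,d\mu .
$$
Let $\mathcal F$ consist of all $u\in L^2(\Delta)$ with weak derivatives in the interior and $\mathcal E(u)<\infty$. This is a closed, strongly local Dirichlet form. We denote its generator by $\mathcal G$, its semigroup by $P_s$ and its resolvent by $R_\lambda$.

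**Theorem 1.** *For each $x\in\Delta$ there is exactly one law of a continuous process $X$ in $\Delta$ with these properties: $X_0=x$, $X_s$ has a density for $s>0$, and $X$ is Markov with semigroup $P_s$ at positive times.*

*If the initial occupations of the SDNSE converge to $x$, then $X^\alpha_s=p(\alpha^2s/\sigma^2)$ converges in law to $X$ in $C([0,\infty),\Delta)$.*

We need three lemmas, proved in appendices A, B and C.

**Lemma 2.** *Flat functions are dense in $C(\Delta)$ and in $\mathcal F$.*

**Lemma 3.** *(i) For each $s>0$ and all large $\alpha$, the transition laws $P^\alpha_s(c,\cdot)$ have densities of norm at most $C_s$, uniformly in $c\in\mathbb S$.*

*(ii) There are finite-rank orthogonal projections $E_\Lambda$ onto functions of $p$, independent of $\alpha$, such that*
$$
\int_0^\infty\|(1-E_\Lambda)P^\alpha_su\|^2ds\le C\Lambda^{-2}\|u\|^2\qquad(1\le\Lambda\le\alpha).
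$$

*(iii) $P_s$ is compact for $s>0$, and the kernel of $\mathcal G$ consists of the constants.*

**Lemma 4.** *For bounded $g$ and $\lambda>0$, the function $R_\lambda g$ has a continuous version on $\Delta$.*

*Proof of Theorem 1.*

**Step 1: semigroups.** Let $g^\alpha\rightharpoonup g$ in $L^2(\mathbb S)$ and put $u^\alpha=(\lambda-\mathcal L_\alpha)^{-1}g^\alpha$. Then
$$
\lambda\|u^\alpha\|^2+\tfrac{\alpha^2}{2}\|\nabla_\theta u^\alpha\|^2\le\langle g^\alpha,u^\alpha\rangle .
$$
Since $\|(1-\Pi)u\|\le\|\nabla_\theta u\|$, along a subsequence we have
$$
u^\alpha\rightharpoonup u=u(p),\qquad \alpha(1-\Pi)u^\alpha\rightharpoonup w .
$$
Test the resolvent equation with a smooth $F$ and multiply by $\sigma^2/\alpha^2$. In the limit,
$$
\langle w,A_0F\rangle+\langle u,A_1F\rangle=0 .
$$
Choose $F=h(p)\operatorname{Im}z_n$, with $h$ supported in the interior of $\Delta$. By (2) and antisymmetry, $\Pi A_1F=D_n(p_np_{n+1}h)$. Let $b_n(p)\operatorname{Re}z_n$ be the orthogonal projection of $w$ onto functions of that form. The identity becomes
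$$
\tfrac12\int b_n\omega_np_np_{n+1}h\,d\mu+\int u\,D_n(p_np_{n+1}h)\,d\mu=0 .
$$
Thus $b_n=2D_nu/\omega_n$. The projections for different bonds are orthogonal, so $\mathcal E(u)\le\|w\|^2$ and $u\in\mathcal F$. Moreover $\langle w,\psi\rangle=\mathcal E(u,\varphi)$ for flat $\varphi$.

Now test with $\varphi_\alpha$. By Lemma 1 and (3), $\alpha^2\sigma^{-2}\{H,\varphi_\alpha\}=O(1/\alpha)$. Since $\nabla_\theta^2\psi=-2\psi$,
$$
\langle u^\alpha,\mathcal L_\alpha^*\varphi_\alpha\rangle=\tfrac{\alpha^2}{2}\langle(1-\Pi)u^\alpha,\nabla_\theta^2\varphi_\alpha\rangle+o(1)\longrightarrow-\langle w,\psi\rangle .
$$
Therefore $\lambda\langle u,\varphi\rangle+\mathcal E(u,\varphi)=\langle g,\varphi\rangle$. By Lemma 2, $u=R_\lambda\Pi g$.

The same holds for the adjoints. As $g^\alpha$ was an arbitrary weakly convergent sequence, duality gives strong convergence of the resolvents to $R_\lambda\Pi$. The Trotter–Kato theorem [13, Theorem 1.6.1] turns this into strong convergence of the semigroups on functions of $p$:
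$$
P_s^\alpha g\to P_sg,\qquad (P_s^{\alpha})^*g\to P_sg\qquad(g\in L^2(\Delta)). \tag{4}
$$

**Step 2: tightness.** For flat $\varphi$ put
$$
\xi=2\sum_n\frac{D_n\varphi}{\omega_n^2}\operatorname{Im}z_n,\qquad \hat\varphi_\alpha=\varphi_\alpha+\frac{\sigma^2}{\alpha^2}\xi .
$$
We have $\mathcal L_\alpha\varphi_\alpha=-\alpha\psi+O(1)$ and $A_0\xi=\psi$. Hence, uniformly on $\mathbb S$,
$$
\hat\varphi_\alpha-\varphi=O(1/\alpha),\qquad \mathcal L_\alpha\hat\varphi_\alpha=O(1),\qquad \alpha^2|\nabla_\theta\hat\varphi_\alpha|^2=O(1).
$$
Up to a vanishing error, $\varphi(X^\alpha_s)$ is a semimartingale with bounded drift and bounded rate of quadratic variation. It is therefore tight. Flat functions approximate the coordinates uniformly, so $X^\alpha$ is tight.

**Step 3: identification.** Let $X$ be a limit point, and let $f^\alpha_s$ be the density of the SDNSE at slow time $s$. For $0<s_1<\dots<s_j$ and continuous $g_i$,
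$$
\mathbb E\prod_i g_i(X^\alpha_{s_i})=\big\langle f^\alpha_{s_1},\,g_1P^\alpha_{s_2-s_1}(g_2\cdots)\big\rangle .
$$
The first factor is bounded in $L^2$ by Lemma 3(i). The second converges strongly by (4). So $X$ has the stated properties.

For any process with these properties and any continuous $g$, Lemma 4 gives
$$
\int_0^\infty e^{-\lambda s}\,\mathbb Eg(X_s)\,ds=\lim_{s\downarrow0}\mathbb E\,R_\lambda g(X_s)=R_\lambda g(x).
$$
This determines the one-time distributions, and the Markov property then determines the law. ∎

### 3.2 Lifetime of the breather

Suppose that $|c_0(0)|^2\to1$. This covers the breather and the single-site initial condition of [4]. For $1/2\le\ell<1$, let $\tau_\ell$ be the first time at which $p_{\max}=\max_np_n$ falls below $\ell p_{\max}(0)$. The lifetime used in [4] is $\tau_{1/2}$. Let
$$
T_\ell=\inf\{s:\max_nX_{s,n}\le\ell\},\qquad X_0=e_0 .
$$

**Theorem 2.** *The variable $\sigma^2\tau_\ell/\alpha^2$ converges to $T_\ell$ in law and with all moments. The limit has unbounded support, so it is not deterministic. For every $L\ge3$,*
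$$
\frac{1-(2\ell-1)^4}{32}\le\mathbb ET_\ell<\frac{1-\ell^2}{8}.
$$
*In particular,*
$$
\frac1{32}\le\lim_{\alpha\to\infty}\frac{\sigma^2}{\alpha^2}\,\mathbb E\tau_{1/2}<\frac3{32}.
$$

*Proof.* Convergence in law follows from Theorem 1 once $T_\ell$ is almost surely continuous in $\ell$ at the given level. Continuity from above holds for every continuous path.

For continuity from below, put $O_\ell=\{\max p_n>\ell\}$. Let $\mathcal F_\ell$ consist of the elements of $\mathcal F$ that vanish quasi-everywhere outside $O_\ell$. The form is regular by Lemma 2, so $\mathcal F_\ell$ is the form domain of the process killed on leaving $O_\ell$ [14, Theorem 4.4.2]. Consequently $p\mapsto1-\mathbb E_pe^{-T_\ell}$ is the projection of $1$ onto $\mathcal F_\ell$, for the norm $\|u\|^2+\mathcal E(u)$.

Let $u\in\bigcap_{\ell'<\ell}\mathcal F_{\ell'}$. Then $u=0$ almost everywhere on $\{\max p_n<\ell\}$. The dilations $u_\delta$ of appendix A converge to $u$ in $\mathcal F$. Because $\ell>1/L$, they vanish on an open neighbourhood of $\Delta\setminus O_\ell$. Hence $u\in\mathcal F_\ell$, and the projections converge as $\ell'\uparrow\ell$.

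This proves continuity for almost every starting point. It extends to $e_0$ because $T_\ell>0$ and $X_s$ has a density at arbitrarily small times.

Theorem 3 below does not use the present result. It gives $s_0,\kappa>0$ such that, for large $\alpha$ and from every state, $p_{\max}<2/5$ at slow time $s_0$ with probability at least $\kappa$. So $\sigma^2\tau_\ell/\alpha^2$ has uniform exponential tails, and the moments converge.

For the support, let $f\neq0$ be the density of the surviving process at a small time $s_1$, and let $Q_s$ be the killed semigroup. A self-adjoint semigroup is injective, so
$$
\mathbb P(T_\ell>s_1+s)=\langle f,Q_s1\rangle\ge\|Q_{s/2}(f\wedge1)\|^2>0 .
$$

It remains to bound the mean. Let $F(p_0)$ be smooth and constant for $p_0\le1/2+\eta$, where $\eta>0$. The fields $a_n(D_nF)v_n$ are smooth and tangent to $\partial\Delta$. Integration by parts shows that $F$ is in the domain of $\mathcal G$, with
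$$
\mathcal GF=2\sum_{q=p_1,\,p_{-1}}\left[\frac{p_0q}{(p_0-q)^2}F''-\frac{(p_0+q)^2}{(p_0-q)^3}F'\right]. \tag{5}
$$
For $\ell>1/2$ we may thus apply Dynkin's formula up to $T_\ell$ to any smooth function of $p_0$. First,
$$
\mathcal Gp_0^2=-4\sum_q\frac{p_0(p_0^2+p_0q+2q^2)}{(p_0-q)^3}\le-8,
$$
with strict inequality when $p_1>0$. This gives the upper bound.

Next take $F=(2p_0-1)^4$, for which $F''\ge0$. The function $(p_0+q)^2/(p_0-q)^3$ is increasing and convex in $q$, and $p_1+p_{-1}\le1-p_0$. Hence
$$
\mathcal GF\ge-16(2p_0-1)^3\left[\frac1{p_0}+\frac1{(2p_0-1)^3}\right]\ge-32 ,
$$
which gives the lower bound. The case $\ell=1/2$ follows by monotone convergence. The upper bound stays strict, because the time integral of $-8-\mathcal Gp_0^2$ increases as $\ell$ decreases. ∎

Theorem 1 also gives the whole heating curve, since $H/\alpha\to-\frac12\sum_nX_{s,n}^2$. To find its initial slope, take a smooth $h(p_0)$ that equals $1-p_0$ near $p_0=1$, is positive for $p_0<1$, and is constant for $p_0\le3/4$. By (5), $\mathcal Gh=4+O(h)$ and $\mathcal Gh^2=O(h)$. Thus $\mathbb Eh^2=O(s^2)$ and $\mathbb Eh=4s+O(s^2)$. Since $\sum p_n^2=1-2h+O(h^2)$,
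$$
\lim_{\alpha\to\infty}\mathbb EH/\alpha=-\tfrac12+4s+O(s^2).
$$
The initial heating rate on this scale is $4\sigma^2/\alpha$, which supplies the constant in the law observed in [4].

### 3.3 Approach to infinite temperature

Let $\lambda_L>0$ be the smallest nonzero eigenvalue of $-\mathcal G$. Define the spectral gap $\gamma(\alpha,\sigma)$ by letting $e^{-\gamma t}$ be the spectral radius of $e^{t\mathcal A}$ on functions of mean zero. Let $d_\alpha(s)=\sup_c\|P_s^\alpha(c,\cdot)-\mu\|_{\rm TV}$.

**Theorem 3.** *For every $s>0$, $P^\alpha_s\to P_s\Pi$ in operator norm on $L^2(\mathbb S)$. Moreover,*
$$
\gamma(\alpha,\sigma)=(\lambda_L+o(1))\frac{\sigma^2}{\alpha^2},\qquad
\tfrac12e^{-\lambda_Ls}\le\liminf d_\alpha(s)\le\limsup d_\alpha(s)\le C_Le^{-\lambda_Ls}.
$$

*Proof.* Let $u^\alpha\rightharpoonup u$ and put $h^\alpha=u^\alpha-\Pi u$. By (4) for the adjoints, $E_\Lambda P^\alpha_{s'}h^\alpha\to0$ for every $s'$. Contractivity and Lemma 3(ii) give
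$$
s\|P^\alpha_sh^\alpha\|^2\le\int_0^s\|P^\alpha_{s'}h^\alpha\|^2ds'\le C\Lambda^{-2}+o(1).
$$
As $\Lambda$ is arbitrary, $P^\alpha_su^\alpha\to P_s\Pi u$. By compactness, $P_s\Pi u^\alpha$ has the same limit. This proves norm convergence. The spectral radius is continuous at compact operators, which gives the statement on $\gamma$.

For $s>1$, Lemma 3(i) gives $\|f^\alpha_s-1\|\le C(e^{-\lambda_L(s-1)}+o(1))$, uniformly in the initial state. This yields the upper bound on $d_\alpha$.

The same lemma shows that $P^\alpha_s$ is compact and maps $L^2$ into $L^\infty$. Its spectral radius on functions of mean zero is therefore attained by a bounded eigenfunction, so it is at most $2d_\alpha(s)$. This yields the lower bound. ∎

## 4. Conclusion

At strong nonlinearity, the parameter-free diffusion (1) governs the decay of a breather, the heating and the final relaxation. In the range (3), $\alpha$ and $\sigma$ enter the limit only through $\sigma^2t/\alpha^2$. On a finite ring the rescaled lifetime remains random.

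The ring size is fixed as $\alpha\to\infty$. The constants $1/32$ and $3/32$ hold for all $L$, but we have not shown that the convergence is uniform in $L$. If the neighbours of the peak stayed empty, (5) would give $p_0=\sqrt{1-8s}$ and a half-life of exactly $3/32$. We expect this to be the limit as $L\to\infty$, but have not proved it.

## Appendix A. Density of flat functions

We work in $V$, with the centre of $\Delta$ as origin. For $u\in\mathcal F$ put $u_\delta(y)=u((1-\delta)y)$. Since $a_n(y)\le a_n((1-\delta)y)$, with ratio tending to one, continuity of dilations in $L^2$ gives $u_\delta\to u$ in $\mathcal F$.

The function $u_\delta$ is defined on a neighbourhood of $\Delta$. Multiply it by a permutation-invariant cutoff $\zeta$ equal to one on $\Delta$. Symmetry gives $|D_n\zeta|\le C|\omega_n|$. It therefore suffices to approximate compactly supported functions in the norm
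$$
\|u\|_*^2=\int_V\Big(u^2+|\nabla u|^2+\sum_n(D_nu/\omega_n)^2\Big)dy .
$$

Consider the finitely many subspaces $W$ spanned by nonempty subsets of $\mathcal K$. Call $u$ *$W$-flat* if its derivatives along $W$ vanish within some positive distance of $W^\perp$. We achieve this for one $W$ at a time, in order of decreasing dimension.

Write $W=W'\oplus W''$ orthogonally, where $W'$ is spanned by the $v_n$ lying in $W$. Let $y',y''$ be the corresponding components of $y$. For small $\eta$ put
$$
Q=\frac{|y'|^2}{\eta}+\frac{|y''|^2}{\eta^2},\qquad S_\eta=\{Q\le2\}.
$$
The set $S_\eta$ is a union of ellipsoids parallel to $W$. Let $\bar u$ be the average of $u$ over each ellipsoid. We add to $u$ the correction $R=\chi(Q)(\bar u-u)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Then $u+R$ is $W$-flat.

If $k\in\mathcal K\setminus W$, then $u$ is already $(W+\mathbb Rk)$-flat. So it is constant on all the ellipsoids near $k^\perp$, and $R=0$ within a distance of $k^\perp$ that is independent of $\eta$. Every subspace treated earlier contains such a $k$, so its flatness is preserved.

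For $v_n\in W$ we have $|\omega_n|\le C\eta^{1/2}$ on $S_\eta$. Poincaré's inequality on the ellipsoids gives
$$
\|\bar u-u\|_{L^2(S_\eta)}\le C\eta^{1/2}\|\nabla_{W'}u\|_{L^2(S_\eta)}+C\eta\|\nabla u\|_{L^2(S_\eta)}\le C\eta\|u\|_{*,S_\eta},
$$
where the last norm is restricted to $S_\eta$. Also $|\nabla\chi(Q)|\le C/\eta$, and averaging does not increase $\|\nabla u\|_{L^2(S_\eta)}$. This bounds the $H^1$ norm of $R$. The weighted terms are bounded as follows.

- If $v_n\in W$, then $D_n\bar u=0$ and $|D_n\chi(Q)|\le C|\omega_n|/\eta$.
- If $v_n\notin W$, then $|\omega_n|$ is bounded below on the support of $R$.

Hence $\|R\|_*\le C\|u\|_{*,S_\eta}\to0$ as $\eta\to0$.

After the last step, mollification gives a flat function. It converges in $\|\cdot\|_*$ because $D_nu$ now vanishes near $\omega_n=0$. For continuous $u$ the same corrections are uniformly small, which proves density in $C(\Delta)$. ∎

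## Appendix B. Smoothing estimates

### B.1 Subelliptic bounds

Let $Y_0,\dots,Y_m$ be smooth vector fields which, with their brackets, span every tangent space. Put $\|u\|_+^2=\|u\|^2+\sum_{j\ge1}\|Y_ju\|^2$, with dual norm $\|\cdot\|_-$. For smooth $u$ supported in a fixed compact set, Hörmander [15, sections 3–5] proves
$$
\|u\|_{H^\kappa}\le C(\|u\|_++\|Y_0u\|_-)\quad\text{for some }\kappa>0. \tag{6}
$$
If $Y_0=0$, Rothschild and Stein [16] prove
$$
\|Y_iY_ju\|\le C\Big(\Big\|\sum_kY_k^2u\Big\|+\|u\|\Big). \tag{7}
$$

The fields $\partial_{\theta_n}$, $\{\operatorname{Re}z_n,\cdot\}$ and $\{\operatorname{Im}z_n,\cdot\}$ generate the Lie algebra of the unitary group, which acts transitively on $\mathbb S$. On functions of $p$ the sum of their squares is $\mathcal B/2$, where $\mathcal B=\Pi A_1^2\Pi$ has the form
$$
\mathcal E_0(h)=\|A_1h\|^2=2\sum_n\int p_np_{n+1}(D_nh)^2d\mu\le\mathcal E(h).
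$$
By (6), $\mathcal B$ has compact resolvent, and its kernel consists of the constants. With Lemma 2 this proves Lemma 3(iii). From (6), (7) and the gap of $\mathcal B$ we obtain, for some $q>2$,
$$
\|h\|_{L^q}^2\le C(\|h\|^2+\mathcal E_0(h)),\qquad\|A_1^2h\|\le C\|\mathcal Bh\| . \tag{8}
$$

### B.2 A polynomial bound

Let $f_t$ be a smooth probability density with $\partial_tf=\mathcal A^*f$, and put $m(t)=\|f_t\|$. Then
$$
\frac{d}{dt}\|f\|^2=-\sigma^2\|\nabla_\theta f\|^2. \tag{9}
$$
The commutator $[\partial_{\theta_n},[\partial_{\theta_{n+1}},A_1]]$ is a nonzero multiple of $\{\operatorname{Re}z_n,\cdot\}$. So (6) applies on $\mathbb R\times\mathbb S$ to $Y_0=\partial_t+A_1$ and the fields $\partial_{\theta_n}$.

For $t_0\le1/2$, let $\zeta(t)$ be a cutoff supported in $[t_0,2t_0]$ and equal to one on the middle third. We have
$$
Y_0(\zeta f)=\zeta'f-\alpha\zeta A_0f+\tfrac{\sigma^2}2\zeta\nabla_\theta^2f .
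$$
By (3), (6) and (9), $\|\zeta f\|_{H^\kappa}\le C\alpha^{M+1}t_0^{-1}m(t_0)$. Use Sobolev embedding, interpolation with $\|\zeta f\|_{L^1}\le1$, and the monotonicity of $m$. This gives a fixed $\beta<1$ with
$$
m(2t_0)\le(C\alpha/t_0)^C\,m(t_0)^\beta .
$$
Iteration over $t_0=2^{-j}$ yields $m(1)\le\alpha^C$, independently of $f_0$.

### B.3 A uniform bound

For any smooth solution $f$ and $1\le\Lambda\le\alpha$, put
$$
g=\Pi f,\quad r=f-g,\quad h=(\Lambda^2-\mathcal B)^{-1}g,\quad Y=\langle r,A_1h\rangle,\quad Z=-\langle g,\mathcal Bh\rangle .
$$
The spectral theorem and (8) give
$$
\|A_1h\|\le Z^{1/2}/\Lambda,\qquad\|A_1^2h\|\le CZ^{1/2},\qquad|Y|\le\|f\|^2/\Lambda .
$$
The function $A_1h$ contains only the harmonics $\pm v_n$. Hence $\|A_0A_1h\|\le\|A_1h\|$ and $\nabla_\theta^2A_1h=-2A_1h$. Since $\partial_tg=-\Pi A_1r$,
$$
\frac{dY}{dt}=-Z+\langle r,\mathcal AA_1h\rangle+\|(\Lambda^2-\mathcal B)^{-1/2}\Pi A_1r\|^2\le-\frac Z2+C_1\frac{\alpha^2}{\Lambda^2}\|r\|^2 .
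$$
Here the squared norm is at most $\|r\|^2$, because $\|A_1(\Lambda^2-\mathcal B)^{-1/2}\Pi\|\le1$.

Set $\Phi=\|f\|^2+\sigma^2\Lambda^2Y/(2C_1\alpha^2)$. For large $\alpha$ it lies between $\frac12\|f\|^2$ and $\frac32\|f\|^2$. By (9), in slow time,
$$
\frac{d\Phi}{ds}\le-c\Lambda^2(\|r\|^2+Z). \tag{10}
$$
Let $E_\Lambda$ be the spectral projection of $-\mathcal B$ onto $[0,\Lambda^2]$, composed with $\Pi$. Then $\|(1-E_\Lambda)g\|^2\le2Z$. Integrating (10) proves Lemma 3(ii) for the adjoint semigroup, and conjugation gives it for $P^\alpha_s$.

Now let $f$ be a probability density. By (8), duality and interpolation,
$$
\|E_\Lambda g\|\le C\Lambda\|g\|_{L^{q/(q-1)}}\le C\Lambda\|g\|^{2/q}.
$$
So $\|g\|^2\le4Z+C\Lambda^\nu$ for a fixed $\nu$. Indexing $f$ by slow time, (10) yields
$$
\|f_{s+s'}\|^2\le3e^{-c\Lambda^2s'}\|f_s\|^2+C_2\Lambda^\nu .
$$
Start from section B.2 and take $\Lambda=\alpha$. After slow time $O(\alpha^{-2}\log\alpha)$ we have $\|f\|^2\le2C_2\alpha^\nu$. Passing from the bound $2C_2(2\Lambda)^\nu$ to $2C_2\Lambda^\nu$ takes slow time $C/\Lambda^2$. These times form a geometric series, so at any fixed $s>0$ the norm is bounded independently of $\alpha$ and $f_0$. Approximating a point mass by smooth densities proves Lemma 3(i). ∎

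## Appendix C. Continuity of the resolvent

We use Moser's method [17, sections 8.6–8.9] on neighbourhoods adapted to the singular coefficients.

### C.1 Adapted neighbourhoods

Fix $x\in\Delta$. Call a site *empty* if $x_n=0$ and *occupied* otherwise. Call a bond *resonant* if $x_n=x_{n+1}>0$. Decompose $V$ orthogonally as follows.

- $V_0$ is spanned by the $v_n$ joining two empty sites.
- $V_1$ is spanned by the resonant $v_n$.
- $V_1\oplus V_2$ is spanned by the $v_n$ joining two occupied sites.
- $V_3$ is the remaining complement.

For $y=p-x$, with components $y^{(j)}\in V_j$, define
$$
\rho=|y^{(1)}|^4+|y^{(2)}|^2+|y^{(3)}|,\qquad \delta_ty=t\,y^{(0)}+t^{1/4}y^{(1)}+t^{1/2}y^{(2)}+t\,y^{(3)} .
$$
The indicator vector of the empty sites is orthogonal to $V_0,V_1,V_2$. So their total occupation, and hence $|y^{(0)}|$, is at most $C|y^{(3)}|$.

The convex sets $B_\varepsilon=\{p\in\Delta:\rho<\varepsilon\}$ therefore shrink to $x$. For a small fixed $\varepsilon_0$ and $t=\varepsilon/\varepsilon_0\le1$, the dilation $\delta_t$ about $x$ maps $B_{\varepsilon_0}$ onto $B_\varepsilon$. On $B_\varepsilon$:

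- resonant bonds have $\omega_n=v_n\cdot y^{(1)}$, so $a_n\ge c\varepsilon^{-1/2}$;
- other bonds between occupied sites have $c\le a_n\le C$;
- bonds with one empty site have $a_n$ comparable to the occupation of that site;
- bonds with two empty sites have $a_n\ge p_np_{n+1}$, and $a_n$ is invariant under $\delta_t$.

A resonant bond contributes at most $C|y^{(1)}|^4$ to $\Gamma(\rho)$, and a bond between empty sites contributes nothing. Only bonds with one empty site change $y^{(3)}$, and for them $a_n\le C|y^{(3)}|$. It follows that
$$
\Gamma(\rho)\le C\rho. \tag{11}
$$

The list also gives $|\nabla_{V_1}u|^2\le C\varepsilon^{1/2}\Gamma(u)$ and $|\nabla_{V_2}u|^2\le C\Gamma(u)$. Put $\tilde u=u\circ\delta_t$, and use
$$
\delta_tv_n=tv_n+(t^{1/4}-t)v_n^{(1)}+(t^{1/2}-t)v_n^{(2)} .
$$
For each of the four types of bond, $t^2p_np_{n+1}\le C\varepsilon\,a_n\circ\delta_t$. Hence
$$
\sum_np_np_{n+1}(D_n\tilde u)^2\le C\varepsilon\,\Gamma(u)\circ\delta_t\qquad\text{on }B_{\varepsilon_0}. \tag{12}
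$$
Write $[\,\cdot\,]_\varepsilon$ for the average over $B_\varepsilon$. For functions supported in $B_\varepsilon$, (8) and (12) give
$$
[|u|^q]_\varepsilon^{2/q}\le C\,[u^2+\varepsilon\Gamma(u)]_\varepsilon. \tag{13}
$$
This holds first for Lipschitz functions and then, by Lemma 2 and (11), in $\mathcal F$.

### C.2 Decay of the oscillation

The function $u=R_\lambda g$ is bounded, and $|\mathcal Gu|\le b$ for some $b>0$. Let $m$ be its essential oscillation on $B_\varepsilon$. After adding a constant and possibly changing the sign, $0\le u\le m$ on $B_\varepsilon$, and $u\ge m/2$ on at least half of $B_{\varepsilon/2}$.

By (11) there are cutoffs $\zeta(\rho)$ between $B_{\varepsilon'}$ and $B_{\varepsilon''}$, for $\varepsilon'<\varepsilon''\le\varepsilon$, with $\Gamma(\zeta)\le C\varepsilon/(\varepsilon''-\varepsilon')^2$. Testing the equation with $\zeta^2/(u+b\varepsilon)$ gives
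$$
\varepsilon\,[\Gamma(\log(u+b\varepsilon))]_{\varepsilon/2}\le C .
$$

Given $0<\beta<1/4$, choose a compact convex subset of the interior of $B_{\varepsilon_0/2}$ that omits at most a fraction $\beta$ of its volume. On this set, (12) bounds the ordinary gradient of the rescaled logarithm in $L^2$. By Poincaré's and Chebyshev's inequalities there is $\kappa\in(0,1)$, independent of $\varepsilon$, such that
$$
w=(2\kappa m-u-b\varepsilon)_+
$$
vanishes outside a fraction $2\beta$ of $B_{\varepsilon/2}$.

The function $w$ is a subsolution with source at most $b$. For $\hat w=w+b\varepsilon$ and $j\ge1$, testing with $\zeta^2\hat w^{2j-1}$ gives
$$
\int\Gamma(\zeta\hat w^j)\,d\mu\le Cj^2\int\big(\Gamma(\zeta)+\zeta^2/\varepsilon\big)\hat w^{2j}d\mu .
$$
Iterate this with (13) over $j=1,\ q/2,\ (q/2)^2,\dots$ to obtain
$$
\operatorname*{ess\,sup}_{B_{\varepsilon/4}}w\le C[w^2]_{\varepsilon/2}^{1/2}+Cb\varepsilon\le C\beta^{1/2}\kappa m+Cb\varepsilon ,
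$$
with $C$ independent of $\beta$. Choose $\beta$ so that $C\beta^{1/2}\le1$. Then $u\ge\kappa m-Cb\varepsilon$ on $B_{\varepsilon/4}$, and
$$
\operatorname*{osc}_{B_{\varepsilon/4}}u\le(1-\kappa)\operatorname*{osc}_{B_\varepsilon}u+Cb\varepsilon .
$$
The essential oscillation of $u$ thus vanishes at every $x\in\Delta$, which proves Lemma 4. ∎
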